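\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Te}{\mathrm{T}}
\newcommand{\Oc}{\mathrm{O}}
\newcommand{\Ic}{\mathrm{I}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The chiral polytopes of full rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all chiral polytopes of full rank. Up to similarity there are 27: twenty-two finite 4-polytopes in $\R^4$, three infinite 4-polytopes in $\R^3$ and two infinite 5-polytopes in $\R^4$.
\end{abstract}

\section{Introduction}

A polytope in Euclidean space is \emph{regular} if its symmetry group is transitive on flags. It is \emph{chiral} if that group has two flag orbits and adjacent flags always lie in different orbits. An $n$-polytope has \emph{full rank} if it is finite and spans $\R^n$, or is infinite and discrete and spans $\R^{n-1}$. (For background see \cite{arp,SW}.)

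McMullen \cite{peter} classified the regular polytopes of full rank and stated that no chiral ones exist. This is true in rank 3 (see \cite{egon}), but Bracho, Hubard and Pellicer \cite{BHP} found a finite chiral 4-polytope in $\R^4$, now called Roli's cube and studied further by Monson \cite{monson}. Two more chiral 4-polytopes of full rank are given in \cite{BGH}. Pellicer treated chiral 4-polytopes in $\R^3$ \cite{P1,P2}, constructed a chiral 5-polytope in $\R^4$ \cite{P3}, and proved that ranks other than 4 and 5 cannot occur \cite{P4}. The classification of all chiral polytopes of full rank was asked for in \cite[Section 5.1]{CP}.

Here we carry out that classification. Our main contributions are the complete list of the 22 finite polytopes (Theorem~\ref{finite}) and the complete list in rank 5 (Theorem~\ref{five}), where Pellicer's example has exactly one companion. The case of $\R^3$ and the restriction on the rank are reproved briefly, to make the classification self-contained. We claim no novelty for these two parts, nor for the individual examples in the papers above. We have not had access to the full texts of \cite{BGH,P1,P2,P3,P4}, and no proof below depends on them.

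Our approach is to rebuild a polytope from its vertex-figure and one involution that reverses an edge. The dimension count in Lemma~\ref{vf} is modelled on McMullen's for regular polytopes, and changing the sign of the involution is an analogue of his operation $\zeta$ \cite{peter}. Keeping a graph while twisting its faces is the idea behind \cite{BHP}.

\section{Vertex-figures of polytopes of full rank}

Let $X$ be $\mathbb{S}^{n-1}$ or $\R^{n-1}$. As usual, realisations are faithful and discrete. Thus a polytope of full rank in $X$ is an abstract $n$-polytope $\po$ with the following properties. Its vertices are distinct points, forming a locally finite set that lies in no proper subspace of $X$. For $1\le j\le n-1$, each $j$-face is determined by the $(j-1)$-faces it contains. If $X$ is Euclidean, $\po$ is infinite. A finite chiral polytope in $\R^n$ is vertex-transitive, so we may place it on $\mathbb{S}^{n-1}$. Symmetries are isometries of $X$ that induce automorphisms, and mirror images count as similar.

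We call $(\po,G)$ \emph{rotary} if $G$ is a group of symmetries with two flag orbits, adjacent flags being in different orbits. Then either $\po$ is regular, or it is chiral with symmetry group $G$. Fix a base flag $\Phi=\{F_0,\dots,F_{n-1}\}$, and let $\sigma_i\in G$ map $\Phi$ to $(\Phi^{i-1})^i$, where $\Phi^i$ is the $i$-adjacent flag. Put
\[
v=F_0,\qquad \tau=\sigma_1\sigma_2,\qquad w=\tau v,\qquad H=\gen{\sigma_2,\dots,\sigma_{n-1}}.
\]
The base edge is $vw$, and $H$ is the stabiliser $G_v$.

We use the following results of Schulte and Weiss \cite[Theorem 1, Lemmas 10 and 11]{SW}. The $\sigma_i$ generate $G$, satisfy $(\sigma_i\cdots\sigma_j)^2=1$ for $i<j$, and have the \emph{intersection property}. Conversely, any group with such generators acts in this way on an abstract polytope, whose faces are cosets. For two generators the intersection property says $\gen{\sigma_1}\cap\gen{\sigma_2}=1$. It holds for $\sigma_1,\dots,\sigma_{j+1}$ if and only if it holds for $\sigma_1,\dots,\sigma_j$ and
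\[
\gen{\sigma_1,\dots,\sigma_j}\cap\gen{\sigma_i,\dots,\sigma_{j+1}}=\gen{\sigma_i,\dots,\sigma_j}\qquad(2\le i\le j+1).
\]

Every $\sigma_j$ has order at least 3. Indeed, suppose it has order 2, and let $F,F'$ be the two $j$-faces of $F_{j+1}$ on a $(j-1)$-face $R$. Every $(j-1)$-face of $F$ adjacent to $R$ then lies in $F'$. By connectivity $F$ and $F'$ have the same $(j-1)$-faces, contrary to faithfulness.

Let $W$ be the tangent space of $X$ at $v$. We realise the vertex-figure $\qo$ on the unit sphere of $W$, by the directions of the edges at $v$.

\begin{lemma}\label{vf}
If $(\po,G)$ is rotary of full rank $n\ge3$, then $(\qo,H)$ is finite and rotary of full rank $n-1$. Moreover, $\sigma_{n-1}$ is a rotation of $W$ whose fixed space has codimension 2.
\end{lemma}

\begin{proof}
For $j\le n-2$, let $U_j\subseteq W$ be spanned by the directions from $v$ to the vertices of $F_j$. Let $H_j=\gen{\sigma_{j+2},\dots,\sigma_{n-1}}$ be the stabiliser of $F_0,\dots,F_j$. It fixes a flag of $F_j$, and hence every vertex of $F_j$. By faithfulness, $H_j$ is therefore exactly the pointwise stabiliser of $U_j$ in $H$. The $H_j$ decrease strictly, so the $U_j$ increase strictly. Since $\sigma_{n-1}$ has order at least 3 and fixes $U_{n-3}$ pointwise, we get $\dim U_j=j$ for $j\le n-3$, and $\sigma_{n-1}$ is a rotation with fixed space $U_{n-3}$.

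For $1\le j\le n-3$ put $F'_j=\sigma_{j+1}F_j$ and $U'_j=\sigma_{j+1}U_j$. If $U'_j=U_j$, then $\sigma_{j+1}^2$ fixes $U_j$ pointwise, because $\sigma_{j+1}$ fixes its hyperplane $U_{j-1}$ pointwise. It then fixes $F_j$, which is impossible as $\sigma_{j+1}$ has order at least 3. So $\dim(U_j+U'_j)=j+1$, and $U_j+U'_j=U_{j+1}$ if $j<n-3$. For $n\geq4$, the span of $\qo$ therefore contains $U_{n-3}$ properly. Being invariant under $\sigma_{n-1}$, it is $W$. The same conclusion is clear for $n=3$.

The neighbours of $v$ are equidistant from $v$, so they are finite in number and have distinct directions. Suppose that $F_{j+1}$ and another $(j+1)$-face have the same $j$-faces through $v$. If $j=n-2$, then $\sigma_{n-1}$ has order 2, a contradiction. If $1\le j\le n-3$, the other face is $hF_{j+1}$ with $h\in H_j$. The two $j$-faces between $F_{j-1}$ and either of these faces are $F_j$ and $F'_j$. So $h$ fixes $F'_j$, and thus fixes $U_j+U'_j$ pointwise. For $j<n-3$ this gives $h\in H_{j+1}$, and for $j=n-3$ it gives $h=1$. In both cases $hF_{j+1}=F_{j+1}$. Hence $\qo$ is faithful.
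\end{proof}

Conversely, start with a finite rotary $(\qo,H)$ of full rank in $W$, with generators $\sigma_2,\dots,\sigma_{n-1}$. Let $\tau$ be an isometry of $X$ such that $w=\tau v$ lies in the direction of the base vertex of $\qo$, and such that $\tau,\tau\sigma_3,\dots,\tau\sigma_3\cdots\sigma_{n-1}$ are involutions. Put $\sigma_1=\tau\sigma_2^{-1}$, and suppose that $G=\gen{H,\tau}$ is discrete.

\begin{lemma}\label{build}
These data come from a rotary polytope $\po$ if and only if
\begin{itemize}
\item[\rm(A)] $G_v=H$, and
\item[\rm(B)] $\gen{\sigma_1,\dots,\sigma_j}\cap H=\gen{\sigma_2,\dots,\sigma_j}$ for $1\le j\le n-2$.
\end{itemize}
The polytope $\po$ is then unique. It is regular if and only if $\qo$ has a symmetry $\rho$ that maps $\Phi$ to $\Phi^2$ and, as an isometry of $X$ fixing $v$, commutes with $\tau$.
\end{lemma}

\begin{proof}
Since $H$ has the intersection property, (B) is equivalent to that property for $G$. So both conditions are necessary. If they hold, take the abstract polytope of $G$ and place its vertex $gH$ at $gv$. The vertices are distinct by (A). Two $j$-faces with the same $(j-1)$-faces share a vertex, which we may take to be $v$, and so they coincide because $\qo$ is faithful. For uniqueness, note that $F_j$ consists of the images of $F_{j-1}$ under $\gen{\sigma_1,\dots,\sigma_{j-1}}$ for $j\geq2$, and that every face is an image of some $F_j$.

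If $\po$ is regular, with the usual generating involutions $\rho_i$, then $\rho=\rho_2$ commutes with $\tau=\rho_0\rho_2$. Conversely, $\tau$ is also the edge-reversing involution belonging to $\Phi^2$. So an isometry $\rho$ as stated carries the data for $\Phi$ to the data for $\Phi^2$, and $\rho\po=\po$ by uniqueness.
\end{proof}

In rank 3, $\qo$ is a regular polygon and $\rho$ is the reflection in the geodesic $vw$. It commutes with $\tau$, so $\po$ is always regular.

We write $\Te,\Oc,\Ic$ for the tetrahedral, octahedral and icosahedral rotation groups, $D_q$ for a dihedral rotation group of order $2q$, and $V_4$ for the normal four-group in $\Oc$.

\begin{lemma}\label{three}
A finite rotary polyhedron $(\qo,H)$ of full rank is one of the nine Platonic and Kepler--Poinsot polyhedra with its rotation group, or the Petrial $\{6,3\}_4$ of the cube with $H=\Te\times\{\pm1\}$. The group of a finite rotary polytope of full rank at least 3 is irreducible, and only scalar matrices commute with it.
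\end{lemma}

\begin{proof}
The stabiliser of a vertex $u$ of $\qo$ is generated by a rotation of order at least 3. A line invariant under $H$ would be its axis, and would contain all vertices. So $H$ is irreducible. No reflection in $H$ fixes $u$, and this leaves only $\Te$, $\Oc$, $\Ic$ and $\Te\times\{\pm1\}$ among the finite irreducible subgroups of $O(3)$. In the first three cases $\qo$ is regular with planar faces and planar vertex-figures, so it is one of the nine classical polyhedra. In the last case $u$ is a vertex of a cube. The generating involution must then be a coordinate reflection, which gives $\{6,3\}_4$.

By Lemma~\ref{vf} and induction on the rank, the fixed space of each vertex stabiliser is the line through that vertex. A matrix commuting with the group therefore has all vertices as eigenvectors, with one common eigenvalue, and so it is scalar. This also gives irreducibility.
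\end{proof}

\section{The finite chiral 4-polytopes in $\R^4$}

Let $X$ be the group of unit quaternions and $v=1$, so that $W$ is the space of pure quaternions. Write $[l,r]$ for the map $x\mapsto lxr^{-1}$, and identify the rotations of $W$ with the maps $[s,s]$. For $\Gamma\le SO(4)$, let $\overline\Gamma$ be its image in $SO(4)/\{\pm1\}=SO(3)\times SO(3)$. We use two standard facts.
\begin{itemize}
\item A subgroup of $A\times B$ that projects onto both factors is a fibre product over a common quotient of $A$ and $B$ (Goursat's lemma).
\item If $x\in\Gamma_v$, then $(x,x)\in\overline\Gamma$. The converse holds when $-1\in\Gamma$. This is the case whenever $\overline\Gamma$ contains $(y,1)$ or $(1,y)$ with $y$ a half-turn, since a lift of that element has square $-1$.
\end{itemize}

Suppose for now that $\qo$ is one of the nine classical polyhedra $\{q,r\}$, where $q$ and $r$ may be fractions. Let $u$ be its base vertex, which spans the axis of $\sigma_3$, and let $m$ be a unit vector on the axis of $\sigma_2$. Choose a unit vector $a_0\in W$ perpendicular to $u$ and $m$. Put $a_\gamma=e^{\gamma u}a_0$, and let $\alpha_\gamma$ be the half-turn of $W$ about $a_\gamma$.

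The involution $\tau$ swaps $1$ and $w$, and inverts $\sigma_3$. So it acts as a reflection both on the plane spanned by $1,u$ and on the orthogonal plane. It follows that
\[
\tau=[a_\gamma,a_\delta],\qquad w=e^{\theta u},\qquad \theta=\gamma-\delta\in(0,\pi).
\]
Every such $\tau$ satisfies the relations required for Lemma~\ref{build}. It is determined by the classes of $\gamma$ and $\delta$ modulo $\pi$, which are distinct.

The isometry $\rho$ is $x\mapsto a_0\bar xa_0^{-1}$, and conjugation by it replaces $(\gamma,\delta)$ by $(-\delta,-\gamma)$. Hence \emph{the polytope is chiral exactly when $\gamma\not\equiv-\delta\pmod\pi$}. A congruence between two such polytopes can be chosen to map the base flag to the base flag or to its 2-adjacent flag. So $(\gamma,\delta)\sim(-\delta,-\gamma)$ is the only identification to be made. Interchanging $\gamma$ and $\delta$ modulo $\pi$ amounts, after conjugation by $\kappa\colon x\mapsto\bar x$, to replacing $\tau$ by $-\tau$. It changes the edge length $\theta$ to $\pi-\theta$.

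Let $K=\gen{\tau,\sigma_2}$ be the facet group, and put
\[
L_\gamma=\gen{H,\alpha_\gamma},\qquad K_\gamma=\gen{\sigma_2,\alpha_\gamma}.
\]
The projections of $\overline G$ are $L_\gamma,L_\delta$, and those of $\overline K$ are $K_\gamma,K_\delta$. So $G$ is finite exactly when $L_\gamma$ and $L_\delta$ are.

Define the \emph{label} $k\ge2$ of $\gamma$ by saying that $\alpha_\gamma\sigma_2^{-1}$ is a rotation through $2\pi/k$. The relation $(\sigma_2\sigma_3)^2=1$ gives $|u\cdot m|=\cot\frac\pi q\cot\frac\pi r$. Taking the real part of a product of quaternions, we obtain
\begin{equation}\label{label}
\cos\frac\pi k=c\,|\sin\gamma|,\qquad\text{where}\quad c^2=1-\frac{\cos^2(\pi/q)}{\sin^2(\pi/r)}.
\end{equation}

If $H$ is $\Oc$ or $\Ic$, it is a maximal finite rotation group. Then $L_\gamma=H$, and $\alpha_\gamma$ belongs to the dihedral group $\gen{\alpha_0,\sigma_3}$.

The group $H=\Te$ lies in one octahedral group $\Oc$, which contains $\alpha_0$, and in two icosahedral groups $\Ic_\pm$, which are swapped by $\alpha_0$. Any two of these three groups meet in $\Te$. Each contains three half-turns inverting $\sigma_3$, with axes $\pi/3$ apart. In $\Ic_\pm\cong A_5$, take $\Te=A_4$, $\sigma_3=(123)$, and $\sigma_2$ with support $\{1,2,4\}$. The three half-turns are $(12)(45)$, $(13)(45)$ and $(23)(45)$. Only the first has label 3. Together with $\sigma_2$ it generates a tetrahedral group $\Te_\pm$ with $\Te_\pm\cap\Te=\gen{\sigma_2}$. By \eqref{label} this half-turn is $\alpha_{\pm\varphi}$, for a suitable naming of $\Ic_\pm$, where
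\[
\varphi=\arcsin\sqrt{3/8}\approx37.76^\circ .
\]
Formula \eqref{label} now gives Table~\ref{angles}. In each case the label determines $\gamma$ up to sign. Therefore \emph{$\gamma$ and $\delta$ must have different labels}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
$\qo$&$H$&$(\gamma,\ k,\ K_\gamma)$\\\hline
$\{3,3\}$&$\Te$&$(0,2,D_3)$, $(\pm\frac\pi3,4,\Oc)$, $(\pm\varphi,3,\Te_\pm)$,\\
&&$(\pm(\varphi+\frac\pi3),5,\Ic_\pm)$, $(\pm(\varphi-\frac\pi3),\frac52,\Ic_\pm)$\\
$\{3,4\}$&$\Oc$&$(0,2,D_3)$, $(\pm\frac\pi4,3,\Te)$, $(\frac\pi2,4,\Oc)$\\
$\{4,3\}$&$\Oc$&$(0,2,D_4)$, $(\pm\frac\pi3,3,\Oc)$\\
$\{3,5\}$&$\Ic$&$(0,2,D_3)$, $(\pm\frac{2\pi}5,3,\Te)$, $(\pm\frac\pi5,\frac52,\Ic)$\\
$\{3,\frac52\}$&$\Ic$&$(0,2,D_3)$, $(\pm\frac\pi5,3,\Te)$, $(\pm\frac{2\pi}5,5,\Ic)$\\
$\{5,3\}$&$\Ic$&$(0,2,D_5)$, $(\pm\frac\pi3,\frac52,\Ic)$\\
$\{\frac52,3\}$&$\Ic$&$(0,2,D_5)$, $(\pm\frac\pi3,5,\Ic)$\\
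$\{5,\frac52\}$&$\Ic$&$(0,2,D_5)$, $(\pm\frac{2\pi}5,3,\Ic)$, $(\pm\frac\pi5,\frac52,\Ic)$\\
$\{\frac52,5\}$&$\Ic$&$(0,2,D_5)$, $(\pm\frac\pi5,3,\Ic)$, $(\pm\frac{2\pi}5,5,\Ic)$
\end{tabular}
\caption{The angles modulo $\pi$ for which $L_\gamma$ is finite. In the last column, $\Te$ stands for a tetrahedral subgroup of $H$.}\label{angles}
\end{table}

Every automorphism of $A_4$ extends uniquely to $A_5$. So there is a unique isomorphism $\xi\colon\Ic_+\to\Ic_-$ that is the identity on $\Te$. It maps $\alpha_\varphi$ to $\alpha_{-\varphi}$. Multiplying by powers of $\sigma_3$, we get $\xi(\alpha_\gamma)=\alpha_{\gamma-2\varphi}$ for the three half-turns above. Thus $\xi$ preserves the label 3 and swaps the labels $5$ and $\frac52$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c|c|r|r|r|c}
&$\qo$&$(\gamma,\delta)$&labels&$|G|$&vertices&facets&$p$ for $\tau,-\tau$\\\hline
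1&$\{3,3\}$&$(\frac\pi3,0)$&$4,2$&192&16&4&8, 8\\
2&$\{3,3\}$&$(\varphi,0)$&$3,2$&2880&240&20&12, 12\\
3&$\{3,3\}$&$(\frac\pi3-\varphi,0)$&$\frac52,2$&2880&240&4&20, 20\\
4&$\{3,3\}$&$(\frac\pi3+\varphi,0)$&$5,2$&2880&240&4&20, 20\\
5&$\{3,3\}$&$(\frac\pi3,\varphi)$&$4,3$&2880&240&5&24, 24\\
6&$\{3,3\}$&$(\frac\pi3,-\varphi)$&$4,3$&2880&240&5&24, 24\\
7&$\{3,3\}$&$(\varphi,\frac\pi3-\varphi)$&$3,\frac52$&7200&600&5&30, 15\\
8&$\{3,3\}$&$(\varphi,-\frac\pi3-\varphi)$&$3,5$&7200&600&5&30, 15\\
9&$\{3,4\}$&$(\frac\pi4,0)$&$3,2$&1152&48&8&12, 12\\
10&$\{3,5\}$&$(\frac{2\pi}5,0)$&$3,2$&7200&120&50&12, 12\\
11&$\{3,\frac52\}$&$(\frac\pi5,0)$&$3,2$&7200&120&50&12, 12
\end{tabular}
\caption{The finite chiral 4-polytopes in $\R^4$. Each row gives two polytopes, defined by $\tau=[a_\gamma,a_\delta]$ and by $-\tau$. Their 2-faces are $p$-gons.}\label{list}
\end{table}

\begin{theorem}\label{finite}
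Up to similarity there are exactly 22 finite chiral 4-polytopes in $\R^4$, namely those of Table~\ref{list}. The symmetry group of each of them contains $-1$.
\end{theorem}

\begin{proof}
We must decide when $G_v=H$ and $K\cap H=\gen{\sigma_2}$. In the cases that survive, $\sigma_2$ has order 3, and the remaining part of (B) is then automatic. For if $\sigma_2$ were a power of $\sigma_1$, it would commute with $\tau$ and so fix $w$.

Among the pairs of groups $K_\gamma,K_\delta$ that can occur, only $(D_3,\Oc)$, $(D_4,\Oc)$ and $(\Ic,\Ic)$ have a nontrivial common quotient. For all other pairs,
\begin{equation}\label{prod}
\overline K=K_\gamma\times K_\delta,\qquad -1\in K,\qquad K\cap H=K_\gamma\cap K_\delta\cap H.
\end{equation}

\emph{Case 1: $H=\Oc$ or $H=\Ic$.} Here $\overline G\le H\times H$, so (A) holds. For a pair $(\Ic,\Ic)$, the two components of $\sigma_1$ have orders 3 and 5. So $\overline K$ is not the graph of an isomorphism, and \eqref{prod} holds as well. Whenever \eqref{prod} holds and one of the two groups is $H$, the intersection $K\cap H$ is the other group. It is not cyclic, so (B) fails.

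Consider a pair $(D_q,\Oc)$, with $\gamma\equiv0$. By Goursat's lemma, $\overline K$ contains $1\times V_4$ if $q=3$, and $1\times\Te$ if $q=4$. In the first case $\alpha_0\alpha_\delta$ is a half-turn about a 4-fold axis, and in the second it has order 3. Either way $(1,\alpha_0\alpha_\delta)\in\overline K$. Hence $\alpha_0\in K\cap H$, and (B) fails.

This leaves the pairs $(D_3,\Te)$, for which \eqref{prod} gives $K\cap H=\gen{\sigma_2}$. The group $\overline G$ contains $D_3\times\Te$ and the diagonal, so it is $H\times H$. We obtain rows 9--11.

\emph{Case 2: $H=\Te$.} If one of the labels is 2 or 3, then (B) holds, because $D_3\cap\Te=\Te_\pm\cap\Te=\gen{\sigma_2}$. We go through the pairs of labels.

For the labels $\{2,4\}$, consider the image of $\overline G$ in $(\Oc/V_4)^2$. It has order 6, and is generated by $(\sigma_3,\sigma_3)$ and $(\alpha_\gamma,\alpha_\delta)$. Each of its involutions has two different components. So $(x,x)\in\overline G$ forces $x\in\Te$, and (A) holds. The group $\overline K$ is generated by elements of orders 2 and 3 whose product has order 4, so $\overline K\cong S_4$. The kernel of its projection to $D_3$ is a copy of $V_4$ in the other factor. Hence $-1\in K$ and $|K|=48$. Also $\overline G\ge V_4\times V_4$, so $|G|=192$. This is row 1.

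For the labels $\{2,3\}$, $\{2,\frac52\}$, $\{2,5\}$ and $\{3,4\}$, the group $\overline G$ is the direct product of $\Oc$ and $\Ic_\pm$. These meet in $\Te$, so (A) holds. Up to a common change of sign, the pairs of angles are those of rows 2--6.

For the labels $\{4,5\}$ and $\{4,\frac52\}$, \eqref{prod} gives $K\cap H=\Te$, and (B) fails.

In the remaining cases both labels are in $\{3,5,\frac52\}$. Then $\overline G$ is either $L_\gamma\times L_\delta$ or the graph of an isomorphism fixing $\Te$ pointwise. If $L_\gamma=L_\delta$, that isomorphism would be the identity, whereas $\alpha_\gamma\ne\alpha_\delta$. So $\overline G$ is the product, $G_v$ is icosahedral, and (A) fails.

If $L_\gamma\ne L_\delta$, the isomorphism would be $\xi^{\pm1}$, and this occurs exactly for the labels $\{5,\frac52\}$. For these labels $\overline K=\overline G$. So $K$ has index at most 2 in $G$, it contains $\Te$, and (B) fails. For the labels $\{3,\frac52\}$ and $\{3,5\}$, $\overline G$ is the product of $\Ic_+$ and $\Ic_-$, and (A) holds. These are rows 7 and 8.

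\emph{Case 3: $\qo=\{6,3\}_4$.} Now $H=\Te\times\gen\kappa$. We describe $\tau$ as above, using the tetrahedron with the same $u$ and $\sigma_3$. The group $G$ also contains $\kappa\tau\kappa=[a_\delta,a_\gamma]$. So $\gen{\Te,\alpha_\gamma,\alpha_\delta}$ is finite, and $L_\gamma=L_\delta$. If this group is icosahedral, (A) fails as in Case 2.

If it is $\Oc$, then $\beta=\alpha_\gamma\alpha_\delta$ equals $\sigma_3^{\pm1}$, and $\tau\kappa\tau\kappa$ has image $(\beta,\beta^{-1})$. The image of $G\cap SO(4)$ therefore contains $(\beta^2,1)$, hence $\Te\times1$, and hence $(\alpha_\delta,\alpha_\delta)$. So $\alpha_\delta\in G_v\setminus H$, and (A) fails again.

We have found eleven unordered pairs $\{\gamma,\delta\}$, up to a common change of sign. In none of them is $\theta=\pi/2$, so each gives two non-congruent polytopes. The numbers of vertices and facets are $|G|/|H|$ and $|G|/|K|$. Finally, $\sigma_1$ rotates two orthogonal planes through the angles $x\pm y$, where $\cos x=c\sin\gamma$ and $\cos y=c\sin\delta$. This gives the values of $p$.
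\end{proof}

Roli's cube is the polytope of row 1 with $\theta=\pi/3$. Monson \cite[Section 6]{monson} showed that it is chiral also as an abstract polytope. Almost all the others share this property.

\begin{theorem}
The two polytopes in row 2 of Table~\ref{list} are combinatorially regular. The other twenty are combinatorially chiral.
\end{theorem}

\begin{proof}
By \cite[Theorem 1]{SW}, applied to the flags $\Phi$ and $\Phi^2$, combinatorial regularity means that some automorphism $f$ of $G$ fixes $\tau$ and inverts $\sigma_2$ and $\sigma_3$.

In row 1, let $\chi\colon G\to\{\pm1\}$ be the sign of the left component in $\Oc\cong S_4$. The automorphism $g\mapsto\chi(g)g$ fixes $H$ and sends $\tau$ to $-\tau$. So both polytopes are isomorphic to Roli's cube.

In the other rows, $f$ preserves the centre $\{\pm1\}$ and so acts on $\overline G=L_\gamma\times L_\delta$. The factors are indecomposable with trivial centre, so $f$ preserves or swaps them. It cannot swap them, since $f(\sigma_1)$ is conjugate to $\sigma_1^{-1}$ and the components of $\sigma_1$ have different orders. Hence $L_\gamma$ has an automorphism that fixes $\alpha_\gamma$ and acts on $H$ as conjugation by $\alpha_0$. The same holds for $\delta$.

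If $L_\gamma=\Oc$ or $L_\gamma=H$, this automorphism must be conjugation by $\alpha_0$, which sends $\alpha_\gamma$ to $\alpha_{-\gamma}$. This excludes rows 5, 6, 9, 10 and 11. If $H=\Te$ and $L_\gamma=\Ic_\pm$, it is that conjugation followed by $\xi^{\mp1}$, which swaps the labels $5$ and $\frac52$. This excludes rows 3, 4, 7 and 8.

In row 2 both automorphisms exist. Lift them to the binary icosahedral and octahedral groups. The lifts invert the quaternions of order 3 that represent $\sigma_2$ and $\sigma_3$, and they preserve $a_\varphi$ and $a_0$ up to sign. Multiplying the second lift by the sign character if necessary, we make the two signs agree. The lifts then define $f$.
\end{proof}

\section{The chiral 4-polytopes in $\R^3$}

Let $X=\R^3$ and $v=0$. The group $G$ is infinite and discrete, and $H$ is irreducible. By Bieberbach's theorems, the linear parts of $G$ form a finite group preserving a lattice. In particular, none has order 5.

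In the notation of the previous section, $\tau(x)=\alpha_\gamma x+w$. Conjugation by $\rho$ changes the sign of $\gamma$, so $\po$ is regular exactly when $\gamma\equiv0$ or $\pi/2$ modulo $\pi$. By Table~\ref{angles}, four candidates remain up to similarity. They are $\qo=\{3,4\}$ with $\gamma=\pi/4$, and $\qo=\{4,3\}$, $\{6,3\}_4$ or $\{3,3\}$ with $\gamma=\pi/3$. In each of them $G$ preserves $\Z^3$ in the coordinates below.

\emph{The octahedron.} Take $\sigma_2(x,y,z)=(z,x,y)$ and $\tau(x,y,z)=(x,-y,1-z)$. All linear parts lie in $H=\Oc$, so (A) holds. Both $\sigma_2$ and $\tau$ preserve the vector field
\[
\bigl((-1)^{x+y},(-1)^{y+z},(-1)^{z+x}\bigr)
\]
on $\Z^3$. So $K\cap H$ fixes $(1,1,1)$ and equals $\gen{\sigma_2}$. Since $\sigma_1^3$ is a nontrivial translation, (B) holds.

In the other three cases take $w=(1,1,1)$ and $\tau(x,y,z)=(1-z,1-y,1-x)$.

\emph{The cube.} Here $\sigma_2$ is a quarter-turn about the $z$-axis. The group $K$ contains quarter-turns about the lines $\{(t,1,1)\}$ and $\{(1,t,1)\}$, which meet at $w$. So the vertex stabilisers in $K$ are not cyclic, and (B) fails.

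\emph{The Petrial of the cube.} Here $\sigma_2(x,y,z)=(-y,z,x)$. Let $\Lambda$ be the lattice of integer vectors whose coordinates all have the same parity. An element of $G$ has linear part in $H$ exactly when it maps $0$ into $2\Z^3$, so (A) holds. Consider the lines
\[
\ell_0=\R(1,1,-1),\qquad \ell_1=\tau\ell_0=\{(1+t,1-t,1-t)\},\qquad \ell_2=\sigma_2\ell_1,\qquad \ell_3=\sigma_2\ell_2 .
\]
We have
\[
\sigma_2\ell_0=\ell_0,\qquad \sigma_2\ell_3=\ell_1-(2,2,2),\qquad \tau\ell_2=\ell_2,\qquad \tau\ell_3=\ell_3+(2,-2,2).
\]
So $K$ permutes these lines modulo $2\Lambda$. Only $\ell_0$ meets $2\Lambda$. Hence $K\cap H$ preserves $\ell_0$ and equals $\gen{\sigma_2}$. Also $\sigma_1(x,y,z)=(1-y,1+x,1-z)$ has order 4 and moves $0$ through four points. So (B) holds.

\emph{The tetrahedron.} Replace the last $\sigma_2$ by $-\sigma_2=\sigma_2^4$. The new groups $G$ and $K$ are orientation-preserving subgroups of the previous ones, so $G_v=\Te$ and $K\cap H=\gen{\sigma_2}$. Now $\sigma_1(x,y,z)=(1+y,1-x,1+z)$ is a screw motion, and (B) holds.

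This gives the following result (compare \cite{P1,P2}).

\begin{theorem}\label{space}
Up to similarity there are exactly three chiral 4-polytopes of full rank in $\R^3$. Their types are $\{\infty,3,4\}$, $\{4,6,3\}$ and $\{\infty,3,3\}$.
\end{theorem}

\section{Chiral polytopes of higher rank}

Let $(\po,G)$ be rotary of full rank $n\ge5$. Let $\ell$ be the geodesic $vw$, and let $N\subset W$ be its normal space. The isometries preserving $\ell$ form the group $\mathrm{Isom}(\ell)\times O(N)$. The subgroup $H_1=\gen{\sigma_3,\dots,\sigma_{n-1}}$ acts on $N$ as the group of the vertex-figure of $\qo$, which has rank $n-2\ge3$.

Suppose that this vertex-figure is regular, and let $\rho'\in O(N)$ be its symmetry that changes only $F_2$ in the base flag. Conjugation by $\tau$ and conjugation by $\rho'$ both take $\sigma_3,\dots,\sigma_{n-1}$ to the generators belonging to $\Phi^2$. So by Lemma~\ref{three},
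\begin{equation}\label{pm}
\tau|_N=\pm\rho'.
\end{equation}
If $\qo$ itself is regular, its symmetry $\rho$ is trivial on $\ell$ and equals $\rho'$ on $N$. It then commutes with $\tau$, and $\po$ is regular. Thus \emph{a chiral polytope of full rank $n\ge5$ has a chiral vertex-figure}.

\begin{lemma}\label{high}
There is no finite chiral polytope of full rank $n\ge5$, and no infinite one of full rank $n\ge6$.
\end{lemma}

\begin{proof}
By induction it suffices to exclude a finite one of rank 5. By Theorem~\ref{finite}, $H$ would act on $v^\perp$ as a group containing $-1$. So $\pm G$ contains the reflection in $v^\perp$. The vertices and their negatives then form a root system of unit vectors spanning $\R^5$, on which $\pm G$ is transitive.

The components of this system have equal rank. It is not $B_5$, whose two classes of roots have different sizes. So it is $5A_1$, $A_5$ or $D_5$. In these systems at most 8, 12 and 14 roots, respectively, make any given angle with a fixed root. But $\qo$ has at least 16 vertices.
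\end{proof}

It remains to consider $n=5$ and $X=\R^4$, with $v=0$. As in the previous section, $H$ preserves a lattice, so its elements have integer traces. In rows 2--11 of Table~\ref{list}, the group contains some $[l,1]$ with $l$ representing a rotation of order 4 or 5. Its trace $4\,\mathrm{Re}\,l$ is irrational. So $\qo$ is one of the two polytopes of row 1.

We give these two polytopes in coordinates. Let $t_i$ swap the coordinates $x_i$ and $x_{i+1}$, and let $d_i$ change the sign of $x_i$. For $\varepsilon=\pm1$ put
\[
w=(1,1,1,1),\qquad S=d_1t_3t_2t_1,\qquad \sigma_2=\varepsilon S,\qquad \sigma_3=t_1t_2,\qquad \sigma_4=t_2t_3 .
\]
Thus $S(x)=(-x_2,x_3,x_4,x_1)$ and $S^4=-1$, so that $\gen{\sigma_2}=\gen S$.

The group $\gen{\sigma_3,\sigma_4}\cong A_4$ is tetrahedral and fixes $w$. The involution $\sigma_2\sigma_3=\varepsilon d_1t_3$ inverts $\sigma_4$, and it does not commute with the relevant reflection $t_2$. The group generated is finite with no element of order 5, so the labels are $\{2,4\}$. The edges subtend $\pi/3$ for $\varepsilon=1$ and $2\pi/3$ for $\varepsilon=-1$. These are therefore the two polytopes of row 1.

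It follows that $H$ is the rotation group of the 4-cube, and that the vertices of $\qo$ are the 16 vectors $(\pm1,\pm1,\pm1,\pm1)$. The facet group $M=\gen{\sigma_2,\sigma_3}$ of $\qo$ has order 48. Since $M_w=\gen{\sigma_3}$, it is transitive on these 16 vectors.

Here $\rho'=t_1$. So \eqref{pm} leaves two choices for $\tau$, both satisfying the required relations:
\[
\tau_+(x)=t_1x+\Bigl(1-\tfrac12\sum_i x_i\Bigr)w,\qquad \tau_-(x)=w-t_1x .
\]
Both preserve the lattice $\Lambda$ of integer vectors whose coordinates all have the same parity, so $G$ is discrete.

\begin{theorem}\label{five}
Up to similarity there are exactly two chiral 5-polytopes of full rank. They are infinite, have types $\{3,8,3,3\}$ and $\{6,8,3,3\}$, and are given by $\tau_+$ with $\varepsilon=1$ and $\varepsilon=-1$, respectively.
\end{theorem}

\begin{proof}
Put $K=\gen{\tau,M}$ and $J=\gen{\tau,\sigma_2}$.

Suppose first that $\tau=\tau_-$ gives a polytope, so that $K\cap H=M$. Every element of $G$ has the form $x\mapsto Bx+b$, where $B$ is a signed permutation matrix, $b\in\Lambda$, and $\det B=1$ exactly when $b\in2\Z^4$. The point $2e_4$ is a neighbour of $w$. Hence $G$ contains the translation by $2e_4$, and so all translations by $2\Z^4$.

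The group $K$ contains $\tau$ and is transitive on the neighbours of $0$, so it is transitive on vertices. Thus $[G:K]=[H:M]=4$. On the four cosets of $K$, the group $\gen{\sigma_3,\sigma_4}$ acts as $A_4$, with $\sigma_3$ acting as a 3-cycle. The translations by $2\Z^4$ act as an abelian group normalised by $A_4$, hence as a subgroup of $V_4$. The translation by $2e_4$ commutes with $\sigma_3$, so it acts trivially, as do its conjugates. Therefore $K$ contains all translations by $2\Z^4$.

It follows that $K\cap H=M$ contains the linear part $\varepsilon d_2t_3$ of $\tau\sigma_2\sigma_3\tau$. So $d_1d_2\in M$. As $M$ induces all permutations of the coordinate axes, it contains all even sign changes and has order 192. This is a contradiction.

Now let $\tau=\tau_+$. The group $G$ preserves orientation, and it preserves the set
\[
\Bigl\{x\in2\Z^4:\ \sum_i x_i\equiv2\pmod4\Bigr\}.
\]
The points of this set nearest to $0$ are the $\pm2e_i$. Hence $G_v=H$, which is (A).

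To find $K\cap H$, consider the bivector
\[
\omega=w\wedge e_4-(e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1),
\]
whose second term lies in $\bigwedge^2w^\perp$. It is fixed by $\sigma_3$. It is sent to $-\omega$ by $\varepsilon d_1t_3$, and also by the linear part of $\tau$, which is $t_1$ followed by the reflection in $w^\perp$. So $K\cap H$ preserves the line $\R\omega$. This line has four distinct images under $\gen{\sigma_3,\sigma_4}$, as the first term of $\omega$ shows. So $K\cap H$ has index at least 4 in $H$, and $K\cap H=M$.

To find $J\cap H$, put $w_i=S^iw$ and $z=(2,0,2,0)$, so that
\[
w_1=(-1,1,1,1),\qquad w_2=(-1,1,1,-1),\qquad w_3=(-1,1,-1,-1),\qquad w_4=-w .
\]
Modulo $2\Lambda$, the map $S$ fixes $0$ and $z$ and permutes $w_0,\dots,w_3$. Moreover, $\tau(0)=w_0$, $\tau(w_1)=-w_3$ and $\tau(w_2)=z$. So $J$ preserves the set $\{0,w_0,w_1,w_2,w_3,z\}+2\Lambda$. The vertices of $\qo$ in this set are the eight vectors $\pm w_i$, and these are therefore permuted by $J\cap H\le M$.

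The stabiliser of $w$ in $M$ is $\gen{\sigma_3}$. It does not preserve these eight vectors, since the orbit of $w_1$ contains $(1,1,-1,1)$. Hence $|J\cap H|\le8$, and $J\cap H=\gen{\sigma_2}$.

Finally, a nontrivial subgroup $\gen{\sigma_1}\cap H$ of $\gen{\sigma_2}$ would contain $-1$. Then $\sigma_1$ would commute with $-1$ and fix $0$, whereas $\sigma_1(0)=w$. This completes the proof of (B).

By Lemma~\ref{build}, both values of $\varepsilon$ give polytopes, and these are chiral because $\qo$ is. They are infinite, because $G$ contains the point reflections in $0$ and in $w$. For $\varepsilon=1$ the orbit of $0$ under $\sigma_1$ is the triangle $0,w,w_1$. For $\varepsilon=-1$ it is the hexagon
\[
0,\quad w,\quad (3,1,1,1),\quad (4,0,0,0),\quad (3,-1,-1,-1),\quad (1,-1,-1,-1).
\]
This gives the stated types, and shows that the two polytopes are not similar.
\end{proof}

The polytope of \cite{P3} has the 2-skeleton of the tessellation $\{3,4,3,3\}$, so it is the one with triangular faces. Rank 3 was excluded after Lemma~\ref{build}. Together with Lemma~\ref{high} and Theorems~\ref{finite}, \ref{space} and~\ref{five}, this completes the classification.

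\begin{theorem}
Up to similarity there are exactly 27 chiral polytopes of full rank $n\geq3$: twenty-two finite 4-polytopes in $\R^4$, three infinite 4-polytopes in $\R^3$, and two infinite 5-polytopes in $\R^4$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BGH}
J. Bracho, D. Gonz\'alez-Casanova, I. Hubard.
Two new chiral 4-polytopes of full rank.
(Title as cited in I. Hubard, E. Schulte, Two-orbit polytopes, arXiv:2604.00185.)

\bibitem{BHP}
J. Bracho, I. Hubard, D. Pellicer.
A finite chiral 4-polytope in $\R^4$.
{\em Discrete and Computational Geometry} 52 (2014), 799--805. arXiv:1311.1558.

\bibitem{CP}
G. Cunningham, D. Pellicer.
Open problems on $k$-orbit polytopes.
{\em Discrete Mathematics} 341 (2018), 1645--1661.

\bibitem{peter}
P. McMullen.
Regular polytopes of full rank.
{\em Discrete and Computational Geometry} 32 (2004), 1--35.

\bibitem{arp}
P. McMullen, E. Schulte.
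{\em Abstract Regular Polytopes}.
Cambridge University Press, 2002.

\bibitem{monson}
B. Monson.
On Roli's cube.
arXiv:2102.08796.

\bibitem{P1}
D. Pellicer.
A chiral 4-polytope in $\R^3$.
{\em Ars Mathematica Contemporanea} 12 (2017), 315--327.

\bibitem{P2}
D. Pellicer.
Chiral 4-polytopes in ordinary space.
{\em Beitr\"age zur Algebra und Geometrie} 58 (2017).

\bibitem{P3}
D. Pellicer.
A chiral 5-polytope of full rank.
{\em Discrete Mathematics} 344 (2021).

\bibitem{P4}
D. Pellicer.
Chiral polytopes of full rank exist only in ranks 4 and 5.
{\em Beitr\"age zur Algebra und Geometrie} 62 (2021).

\bibitem{egon}
E. Schulte.
Chiral polyhedra in ordinary space, I.
{\em Discrete and Computational Geometry} 32 (2004), 55--99.

\bibitem{SW}
E. Schulte, A. I. Weiss.
Chiral polytopes.
In {\em Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4 (1991), 493--516.

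\end{thebibliography}
\end{document}
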